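\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\title{Powers of two in the number of completions\\ of a partial Latin square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bean recently settled Nelder's conjecture on critical sets by showing
that the number of completions of a partial Latin square of order $n$ is
even when fewer than $\lfloor n^2/4\rfloor$ cells are filled. We prove
that each cell short of this threshold contributes its own factor of two:
with $\lfloor n^2/4\rfloor-D$ filled cells, the number of completions is
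divisible by $2^D$, and by $2^{D+1}$ if $n$ and $D$ are odd. For
$n\ge25(D+1)$ these powers are best possible, except perhaps for one factor
of two when $n$ is even and $D$ is odd. In particular
$2^{\lfloor n^2/4\rfloor}$ divides the number of Latin squares of order
$n$. McKay and Wanless had given an exponent linear in $n$ and left
faster growth open. The proof lifts the count to a Hecke algebra and finds a
zero of high order at $q=-1$. It applies to edge colourings of every
regular bipartite graph.
\end{abstract}

\section{Definitions and results}\label{sec:defs}
Number rows, columns and symbols from $0$ to $n-1$. A \emph{partial Latin
square} $P$ of order $n$ is a set of triples (row, column, symbol), its
\emph{entries}, any two of which agree in at most one place. It is a
\emph{Latin square} if it has $n^2$ entries. The Latin squares
containing $P$ are its \emph{completions}, and $N(P)$ counts them. The
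\emph{deficit} of $P$ is
\[
 D=\lfloor n^2/4\rfloor-|P|.
\]
For $0\le D\le\lfloor n^2/4\rfloor$, let $2^{\nu(n,D)}$ be the largest
power of two that divides $N(P)$ for every $P$ of order $n$ and deficit
$D$. Write $L_n$ for the number of Latin squares of order $n$, and
$R_n=L_n/(n!\,(n-1)!)$ for the number that are \emph{reduced}, with
first row and first column in natural order.

\paragraph{Historical context.}
Bean~\cite{Bean} proved that $\nu(n,D)\ge1$ for $D\ge1$. It follows that
a uniquely completable partial Latin square has at least
$\lfloor n^2/4\rfloor$ entries, as conjectured by Nelder, by Mahmoodian,
and by Bate and van Rees. The earlier bound, due to Hatami and
Qian~\cite{HQ}, was $n^2/10^4$ for large $n$.

The empty square has a separate history. Alter~\cite{Alter} asked which
power of two divides $R_n$. McKay and Wanless~\cite[Section~4]{MW} showed
that $\lfloor n/2\rfloor!$ divides $R_n$, so that the exponent grows at
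least linearly. Their values for $n\le11$ suggested faster growth,
which they left unproved. Stones and Wanless~\cite{SW} found similar
factorial divisors for Latin rectangles. We know of no earlier
superlinear bound on the exponent.

\begin{theorem}\label{thm:div}
If a partial Latin square $P$ of order $n$ has deficit $D\ge0$, then
$2^D$ divides $N(P)$. If $n$ and $D$ are both odd, then $2^{D+1}$ divides
$N(P)$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
If $j\ge1$ and $n\ge50j$, there is a partial Latin square $P$ of order $n$
and deficit $2j$ for which $N(P)$ is an odd multiple of $2^{2j}$.
Consequently, for $D\ge0$ and $n\ge25(D+1)$,
\[
 \nu(n,D)=\begin{cases}
 D&\text{if $D$ is even},\\
 D+1&\text{if $D$ and $n$ are odd},\\
 D\text{ or }D+1&\text{if $D$ is odd and $n$ is even}.
 \end{cases}
\]
\end{theorem}

A Latin square is a proper colouring of the edges of $K_{n,n}$ with $n$
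colours, so Theorem~\ref{thm:div} is a special case of the next result.

\begin{theorem}\label{thm:graph}
Suppose that $m$ edges of a $k$-regular simple bipartite graph have been
coloured from a set of $k$ colours, and that
$D=\lfloor k^2/4\rfloor-m\ge0$. The number of extensions to a proper edge
colouring with these colours is divisible by $2^D$, and by $2^{D+1}$ if
$k$ and $D$ are both odd.
\end{theorem}

The exponent of two in $n!$ is at most $n-1$, so the empty square gives
the following.

\begin{corollary}
For $n\ge2$, the exponent of two is at least $\lfloor n^2/4\rfloor$ in
$L_n$ and at least $\lfloor n^2/4\rfloor-2n+3$ in $R_n$.
\end{corollary}

We do not decide between the two values in the last case of
Theorem~\ref{thm:sharp}, and we do not determine $\nu(n,D)$ for larger
deficits. In particular the exact exponent in $R_n$ remains unknown.
Sections~\ref{sec:count} to~\ref{sec:proofdiv} prove
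Theorems~\ref{thm:div} and~\ref{thm:graph}, using standard facts
listed in Section~\ref{sec:hecke}. Sections~\ref{sec:odd}
to~\ref{sec:proofsharp} give the elementary construction for
Theorem~\ref{thm:sharp}.

\section{What we are counting: triangles and permutations}\label{sec:count}
Let $G$ be a tripartite multigraph with vertex classes $R$, $C$ and $S$.
Write $\Lambda(G)$ for the number of partitions of its edges into
triangles, where parallel edges count as different.

The entries of a partial Latin square $P$ are edge-disjoint triangles in
$K_{n,n,n}$. Their union is the \emph{graph of $P$}. If $G$ is its
complement in $K_{n,n,n}$, then $N(P)=\Lambda(G)$. In
Theorem~\ref{thm:graph}, let $R$ and $C$ be the two sides of the bipartite
graph and let $S$ be the set of colours. Form $G$ from the uncoloured edges by
also joining each vertex to each colour not yet used at it. Provided the
given colouring is proper, it has $\Lambda(G)$ extensions.

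Suppose that $\Lambda(G)>0$. Fix one partition, number its triangles
$1,\ldots,M$, and give each edge the number of its triangle. Let
$\Sym_R$ be the subgroup of the symmetric group $\Sym_M$ that sends every
triangle to one with the same vertex in $R$. Define $\Sym_C$ and
$\Sym_S$ likewise. Permutations are composed from left to right.

\begin{lemma}\label{lem:perm}
$\Lambda(G)$ is the number of triples
$(\gamma,\sigma,\rho)\in\Sym_C\times\Sym_S\times\Sym_R$ with
$\gamma\sigma\rho=1$.
\end{lemma}
\begin{proof}
Direct the edges from $R$ to $C$, from $C$ to $S$ and from $S$ to $R$.
Choosing $\gamma\in\Sym_C$ amounts to pairing the incoming edges with the
outgoing edges at every vertex of $C$, and similarly for $\sigma$ and
$\rho$. The three pairings split the edges into closed trails. These
are all triangles exactly when $\gamma\sigma\rho=1$.
\end{proof}

For example, take the empty square of order two and number the entries
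$(0,0,0)$, $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ in that order. Then
\[
 \Sym_C=\langle(13),(24)\rangle,\qquad
 \Sym_S=\langle(14),(23)\rangle,\qquad
 \Sym_R=\langle(12),(34)\rangle.
\]
The two Latin squares correspond to the trivial solution and to
$(13)(24)\cdot(14)(23)\cdot(12)(34)=1$.

\section{Replacing the number two by $1+q$}\label{sec:hecke}
We shall write $\Lambda(G)=Z(1)$ for some $Z\in\mathbb Z[q,q^{-1}]$.
Let $\ord$ denote order of vanishing at $q=-1$. Since $1+q$ is monic,
division by it keeps the coefficients integral, and so
\begin{equation}\label{eq:principle}
 \boxed{\ord Z\ge D\quad\Longrightarrow\quad 2^D\text{ divides }Z(1).}
\end{equation}
Put $[b]=1+q+\cdots+q^{b-1}$ and $[b]!=[1][2]\cdots[b]$. For $b\geq1$, $\ord[b]$
is $1$ if $b$ is even and $0$ if $b$ is odd. Thus
$\ord[b]!=\lfloor b/2\rfloor$.

The \emph{Hecke algebra} $H$ of $\Sym_M$ is the
$\mathbb Z[q,q^{-1}]$-algebra with basis $T_w$ $(w\in\Sym_M)$ in which
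$T_vT_w=T_{vw}$ whenever the lengths of $v$ and $w$ add, and
$T_s^2=(q-1)T_s+q$ for each adjacent transposition $s$. At $q=1$ it becomes
the group ring. Let $\tau$ extract the coefficient of $T_1$.

A \emph{composition} $\mu=(\mu_1,\ldots,\mu_n)$ of $M$ is a list of
nonnegative integers with sum $M$. Its \emph{Young subgroup} $\Sym_\mu$
permutes consecutive blocks of these sizes within themselves. Put
\[
 x_\mu=\sum_{w\in\Sym_\mu}T_w .
\]
Then $T_sx_\mu=x_\mu T_s=qx_\mu$ for adjacent transpositions
$s\in\Sym_\mu$. Write $y_a$ for $x_{(a,1,\ldots,1)}$. It commutes with the
Hecke algebra $H'\subseteq H$ of the last $M-a$ letters.

The three groups in Lemma~\ref{lem:perm} are conjugate to Young
subgroups. Hence there are compositions $\mu^C,\mu^S,\mu^R$, with
$|C|,|S|,|R|$ parts, and permutations $w_1,w_2,w_3$ such that
\begin{equation}\label{eq:Z}
 Z(q)=\tau(\xi),\qquad
 \xi=x_{\mu^C}T_{w_1}\,x_{\mu^S}T_{w_2}\,x_{\mu^R}T_{w_3},
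\end{equation}
satisfies $Z(1)=\Lambda(G)$.

\paragraph{Four standard facts.}
The first two can be found in~\cite[Chapters~7--10]{GP}. The third is due
to Murphy~\cite{Murphy}; see also~\cite[Chapters~3 and~4]{Mathas}.
\begin{enumerate}
\item[(H1)] Over $\mathbb Q(q)$ the algebra $H$ is split semisimple, with
an irreducible left module $E_\lambda$ for each partition $\lambda$ of $M$.
Their characters satisfy $\tau=\sum_\lambda\chi_\lambda/s_\lambda$. If
$\lambda$ has at most $k$ parts and $l_i=\lambda_i+k-i$ for
$1\le i\le k$, then, up to a power of $q$,
\[
 s_\lambda=\prod_{i}[l_i]!\Big/\prod_{i<i'}[l_i-l_{i'}].
\]
\item[(H2)] The rules of Young and Pieri hold as for $\Sym_M$. In
particular, $x_\mu E_\lambda=0$ if $\lambda$ has more nonzero parts than
$\mu$, or if some part of $\mu$ exceeds $\lambda_1$. The space
$x_\lambda E_\lambda$ has dimension one. For $a=\lambda_1$, the
$H'$-module $y_aE_\lambda$ is isomorphic to $E_{\bar\lambda}$, where the bar
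deletes the first part of a partition.
\item[(H3)] For a standard tableau $\ft$, let $d(\ft)$ be the
permutation that turns the tableau of the same shape filled row by row
into $\ft$. The elements
$m_{\fs\ft}=T_{d(\fs)^{-1}}x_\kappa T_{d(\ft)}$, where $\fs$ and $\ft$
are standard tableaux of a common shape $\kappa$, form a basis of $H$.
If $\mu$ has $n$ parts, then $x_\mu H$ lies in the span of those for
which $\kappa$ has at most $n$ parts. The left ideal $Hy_a$ is spanned by
those for which $1,\ldots,a$ lie in the first row of $\ft$.
\item[(H4)] If $\mu$ has $n$ parts and $w\in\Sym_M$, then
$x_\mu T_wy_a\in[b_1]!\cdots[b_n]!\,H$ for some composition
$b=(b_1,\ldots,b_n)$ of $a$.
\end{enumerate}
The last fact is the usual double coset calculation~\cite[Chapter~4]{Mathas}.
At the cost of a power of $q$, take $w$ shortest in $\Sym_\mu w\Sym_a$.
Then $w^{-1}\Sym_\mu w\cap\Sym_a$ is a Young subgroup $\Sym_b$, we have
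$y_a\in x_bH$, and $x_\mu T_wx_b=[b_1]!\cdots[b_n]!\,x_\mu T_w$.

\section{Removing one row of a partition}\label{sec:row}
Choose a nonzero vector $u\in x_\lambda E_\lambda$ and put
$U_\lambda=Hu$, with coefficients still in $\mathbb Z[q,q^{-1}]$. The next
lemma shows that every $x_\mu$ with few parts shrinks this one module.
The contributions of the three factors in~\eqref{eq:Z} will therefore
add up. For a partition $\lambda$ with at most $n$ parts, define
\[
 f_n(\lambda)=\sum_{i=1}^n
 \max\Bigl(0,\Bigl\lfloor\frac{\lambda_i-n+i}{2}\Bigr\rfloor\Bigr).
\]

\begin{lemma}\label{lem:key}
If $\lambda$ has at most $n$ parts and $\mu$ is a composition with $n$
parts, then
\[
 x_\mu U_\lambda\subseteq(1+q)^{f_n(\lambda)}U_\lambda .
\]
\end{lemma}
\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. Put $a=\lambda_1$
and $e=\max(0,\lceil(a-n)/2\rceil)$, so that
$f_n(\lambda)=e+f_{n-1}(\bar\lambda)$.

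We have $y_au=[a]!\,u$, so $u$ lies in $y_aE_\lambda\cong E_{\bar\lambda}$.
The element $x_{\bar\lambda}\in H'$ also multiplies $u$ by a nonzero
scalar. Thus $H'u$ is a copy of $U_{\bar\lambda}$, and the induction
hypothesis applies to it.

Fix $w\in\Sym_M$. In (H4) we have $\sum_i\lfloor b_i/2\rfloor\ge e$,
because each of the $n$ roundings loses at most one half. So
$x_\mu T_wy_a\in(1+q)^eH$. This element lies in both $x_\mu H$ and $Hy_a$,
and (H3) gives
\begin{equation}\label{eq:murphy}
 x_\mu T_wy_a=(1+q)^e\sum\alpha_{\fs\ft}\,m_{\fs\ft},
 \qquad\alpha_{\fs\ft}\in\mathbb Z[q,q^{-1}].
\end{equation}
Here every shape $\kappa$ has at most $n$ parts, and every $\ft$ has
$1,\ldots,a$ in its first row. In particular $\kappa_1\ge a$.

If $\kappa_1>a$, then $m_{\fs\ft}u=0$ by (H2). If $\kappa_1=a$, then
$T_{d(\ft)}\in H'$ and $x_\kappa=x_{\bar\kappa}y_a$ with
$x_{\bar\kappa}\in H'$. Since $\bar\kappa$ has at most $n-1$ parts,
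induction gives
\[
 m_{\fs\ft}u=[a]!\;T_{d(\fs)^{-1}}\,x_{\bar\kappa}T_{d(\ft)}u
 \ \in\ [a]!\,(1+q)^{f_{n-1}(\bar\lambda)}U_\lambda .
\]
Apply~\eqref{eq:murphy} to $u$ and cancel $[a]!$ from both sides. The
result is $x_\mu T_wu\in(1+q)^{f_n(\lambda)}U_\lambda$, and the vectors
$T_wu$ span $U_\lambda$.
\end{proof}

Return to the empty square of order two. Only $\lambda=(4)$, $(3,1)$ and
$(2,2)$ contribute to $Z$. Each has $f_2(\lambda)=1$ and
$\ord s_\lambda=2$. Three factors of $1+q$ are gained and two are lost,
which leaves the single factor of two in $L_2=2$.

\section{Proof of Theorems 1 and 3 for every order}\label{sec:proofdiv}
Let the graph in Theorem~\ref{thm:graph} have $n$ vertices on each side,
so that $k\le n$. We may assume that an extension exists. Then
$|R|=|C|=n$, $|S|=k$ and $M=kn-m$. By (H1) and (H2),
\[
 Z(q)=\sum_\lambda\chi_\lambda(\xi)/s_\lambda,
\]
summed over the partitions of $M$ with at most $k$ parts. Fix one of them.

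By Lemma~\ref{lem:key}, $\xi$ maps $U_\lambda$ into
$(1+q)^{f_k(\lambda)+2f_n(\lambda)}U_\lambda$. The rational functions with
no pole at $-1$ form a principal ideal domain. Over it, $U_\lambda$
generates a free module of full rank in $E_\lambda$. Taking the trace in a
basis of that module gives
\[
 \ord\chi_\lambda(\xi)\ge f_k(\lambda)+2f_n(\lambda).
\]

Let $o$ be the number of indices $i\le k$ for which $\lambda_i-n+i$ is
odd. These $k$ integers have sum $\binom{k+1}2-m$, so
\[
 2f_n(\lambda)\ge\binom{k+1}2-m-o.
\]
Next, $\lambda_i-k+i=l_i-2(k-i)$, and exactly $o(k-o)$ of the differences
$l_i-l_{i'}$ with $i<i'$ are odd. Therefore
\[
 f_k(\lambda)\ge\sum_i\lfloor l_i/2\rfloor-\binom k2,
 \qquad
 \ord s_\lambda=\sum_i\lfloor l_i/2\rfloor-\binom k2+o(k-o).
\]
Combining these estimates,
\begin{equation}\label{eq:final}
 \ord\frac{\chi_\lambda(\xi)}{s_\lambda}
 \ \ge\ \binom{k+1}2-m-o(k+1-o)
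 \ \ge\ \binom{k+1}2-\Bigl\lfloor\frac{(k+1)^2}4\Bigr\rfloor-m\ =\ D.
\end{equation}
Thus $\ord Z\ge D$, and $2^D$ divides $\Lambda(G)$
by~\eqref{eq:principle}.

Now let $k=2g-1$, and let $D=g(g-1)-m$ be odd. Then $m$ is odd, and
$o\equiv\binom{k+1}2-m\equiv g+1\pmod2$. So $o\ne g$, the second
inequality in~\eqref{eq:final} is strict, and $\ord Z\ge D+1$. This
proves Theorem~\ref{thm:graph}, and with it Theorem~\ref{thm:div}.

For the empty square, the values in~\cite{MW} compare with the bound as
follows:
\[
\begin{array}{c|cccccccccc}
 n&2&3&4&5&6&7&8&9&10&11\\\hline
 \lfloor n^2/4\rfloor&1&2&4&6&9&12&16&20&25&30\\
 \text{exponent of two in }L_n&1&2&6&9&13&18&28&35&43&51
\end{array}
\]
To find equality at large orders, we look close to the threshold.

\section{An odd count at the threshold}\label{sec:odd}
Write $r_y$, $c_y$ and $s_y$ for the row, column and symbol numbered $y$,
and put $K=\lfloor n/2\rfloor-1$. The classical \emph{corner set} $C_n$
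consists of the entries $(x,y,(x+y)\bmod n)$ with $x+y\le K$ or
$x+y>n+K$. It has deficit $0$ and exactly one completion; see~\cite{Bean}
for a proof and its history. We shall alter only the upper triangle
$x+y\le K$. The other triangle uses no row, column or symbol numbered $K$
or less. The graph of the upper triangle has the edges
\[
 r_xc_y\quad(x+y\le K),\qquad c_ys_z\quad(y\le z\le K),\qquad
 s_zr_x\quad(x\le z\le K).
\]

The following lemma lets us disturb this pattern while keeping the count
odd. Its proof uses the dummy entries of~\cite{Bean}.

\begin{lemma}\label{lem:shift}
Let $G$ be a simple tripartite graph with equally many edges between each
two classes, and let $d$ be $2$ or $3$. Suppose that $v_0,\ldots,v_d$ lie in
one class, and that the neighbourhoods of $v_i$ in the other two are
$F\sqcup\{\alpha_1,\ldots,\alpha_i\}$ and
$F'\sqcup\{\beta_1,\ldots,\beta_i\}$, where $|F|=|F'|$. Replacing the edges
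$v_d\alpha_d$ and $v_d\beta_1$ by $v_0\alpha_d$ and $v_0\beta_1$ does not
change the parity of $\Lambda(G)$.
\end{lemma}
\begin{proof}
We may assume that the two neighbourhoods of each vertex in the first
class have equal size, since otherwise both counts are zero. Take a matrix
of variables indexed by the other two classes, and let $V$ be the product
of the variables that are edges of $G$. Each vertex in the first class
selects a minor. Modulo two, $\Lambda(G)$ is the coefficient of $V$ in
the product of these minors.

That product is homogeneous of the same degree as $V$. So the coefficient
is unchanged if we add $1$ to the matrix entries along a bijection
$F\to F'$. We may also calculate modulo two and modulo the squares of the
variables. The minor on $F\times F'$ is now a unit $\delta$. Let
$(z_{il})$ be the Schur complement of this block in rows
$\alpha_1,\ldots,\alpha_d$ and columns $\beta_1,\ldots,\beta_d$. Its
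entries have no constant term, so $z_{il}^2=0$.

The minor selected by $v_i$ is $\delta$ times the leading $i\times i$
minor of $(z_{il})$. The replacement changes the empty minor to $z_{d1}$,
and the full determinant to the cofactor of $z_{d1}$. Multiplying out, the
product over $v_0,\ldots,v_d$ is
\[
 \delta^3z_{11}z_{12}z_{21}\quad(d=2),\qquad
 \delta^4z_{11}z_{12}z_{21}z_{13}z_{22}z_{31}\quad(d=3),
\]
both before and after the replacement. The other factors do not change.
\end{proof}

Fix $j\ge1$ and $n\ge50j$, so that $K\ge24j$. Choose $\theta\in\{0,1,2\}$
with $\theta\equiv K-2\pmod3$. We work at $j$ \emph{sites}. Site $i$,
for $1\le i\le j$, has the parameters
\[
 h=6j+6i-3,\qquad a=6j+6i-6+\theta,\qquad p=a+1,\qquad u=h+p.
\]
The following bounds hold at every site and keep the changes below apart:
\begin{equation}\label{eq:ranges}
 h+1,\ a+3<12j,\qquad u,\ K-h,\ K-a-2>12j,\qquad u+1\le K.
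\end{equation}

Start with the complement of the graph of $C_n$, for which $\Lambda=1$.
At each site apply Lemma~\ref{lem:shift} to $c_a,\ldots,c_{a+3}$, with
$\alpha_l=r_{K-a-l+1}$ and $\beta_l=s_{a+l-1}$. Then at each site apply it
to $r_{h-1},r_h,r_{h+1}$, with $\alpha_l=c_{K-h-l+2}$ and
$\beta_l=s_{h+l-2}$. By~\eqref{eq:ranges}, no application disturbs the
neighbourhoods needed for a later one. We obtain a graph $G_0$ with
$\Lambda(G_0)$ odd. Its complement is the graph of $C_n$ with these
replacements at each site:
\begin{align}
 r_{K-a-2}c_a&\to r_{K-a-2}c_{a+3},& c_as_a&\to c_{a+3}s_a,
 \label{eq:cols}\\
 r_{h-1}c_{K-h}&\to r_{h+1}c_{K-h},& s_{h-1}r_{h-1}&\to s_{h-1}r_{h+1}.
 \label{eq:rows}
\end{align}

\section{One factor of four from each site}\label{sec:four}
At each site single out three \emph{pairs} of \emph{special} vertices:
\[
 (r,r')=(r_h,r_{h+1}),\qquad(c,c')=(c_p,c_{p+1}),\qquad
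 (s,s')=(s_u,s_{u+1}).
\]
By~\eqref{eq:ranges}, no two special vertices are adjacent in $G_0$, even
if they belong to different sites. Form $G_1$ by adding at each site the
six edges
\begin{equation}\label{eq:six}
 rc,\quad r'c,\quad cs,\quad c's,\quad sr,\quad s'r.
\end{equation}
Direct edges as in Lemma~\ref{lem:perm}. A \emph{move} for the pair
$(v,v')$ replaces an edge $wv$ entering $v$ by $wv'$, or an edge $v'w$
leaving $v'$ by $vw$. A move in $G_1$ is \emph{blocked} if the new edge is
already present, and \emph{free} otherwise. Comparing neighbourhoods
shows that each pair has exactly three free moves:
\[
\begin{array}{c|cc|c}
 \text{pair}&\multicolumn{2}{c|}{\text{near moves}}&\text{far move}\\\hline
 (r,r')&sr\to sr'&s'r\to s'r'&s_{h-1}r\to s_{h-1}r'\\
 (c,c')&rc\to rc'&r'c\to r'c'&c's_p\to cs_p\\
 (s,s')&cs\to cs'&c's\to c's'&c_{u+1}s\to c_{u+1}s'
\end{array}
\]
No edge appears in two of these moves, at the same site or at different
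sites. An \emph{outcome} is a graph obtained from $G_1$ by making one
free move for each of the $3j$ pairs. Every outcome is simple.

\begin{lemma}\label{lem:outcome}
For some outcome $G$, the number $\Lambda(G)$ is not divisible by
$2^{2j+1}$.
\end{lemma}
\begin{proof}
Regard the edges of $K_{n,n,n}$ as commuting variables, regard multigraphs
as monomials, and extend $\Lambda$ linearly. For a pair $\pi=(v,v')$, let
$\partial_\pi$ be the derivation that sends $wv$ to $wv'$, sends $v'w$ to
$-vw$, and kills the other variables. Then $\Lambda(\partial_\pi F)=0$ for
every monomial $F$. Indeed, the positive terms and the negative terms both
count the partitions of $F$ into triangles and one directed path of length
three from $v'$ to $v$.

Adjoin commuting scalars $\varepsilon_\pi$ with $\varepsilon_\pi^2=0$. The
maps $g_\pi=1+\varepsilon_\pi\partial_\pi$ are ring automorphisms that
preserve $\Lambda$. They commute because the pairs are disjoint. Let
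$g$ be their product.

Let $W_\pi$ be the product of $ee'$ over the blocked moves $e\to e'$ for
$\pi$. The only edges of $G_1$ that meet two pairs are those
in~\eqref{eq:six}. Of these, $rc$ and $r'c$ occur only in $W_{(r,r')}$,
the next two only in $W_{(c,c')}$, and the last two only in $W_{(s,s')}$.
Hence $G_1=Y\prod_\pi W_\pi$ for a monomial $Y$, and
\begin{equation}\label{eq:identity}
 \Lambda\Bigl(Y\prod_\pi g_\pi^{-1}(W_\pi)\Bigr)
 =\Lambda\Bigl(g(Y)\prod_\pi(gg_\pi^{-1})(W_\pi)\Bigr).
\end{equation}
Compare the coefficients of $\prod_\pi\varepsilon_\pi$. On the right,
$\partial_\pi$ acts only on edges outside $W_\pi$, so we obtain a signed
sum of $\Lambda(G)$ over the outcomes.

On the left we obtain a signed sum of $\Lambda(F)$, where $F$ arises from
one blocked move for each pair. Such an $F$ has $3j$ double edges, one for
each pair, and its other edges are single. Consider a multiset of
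triangles that covers the edges of $F$ with the right multiplicities, and
suppose that $b$ of its triangles occur twice. It accounts for $2^{3j-b}$
partitions of $F$: each double edge can be distributed in two ways, but
exchanging two copies of a triangle changes nothing. Since $b\le j$, only
multisets with $b=j$ matter modulo $2^{2j+1}$.

In that case the double edges form $j$ triangles. The three edges of such
a triangle come from three different pairs, and each meets its own pair.
All three vertices are therefore special, and the edges are among those
in~\eqref{eq:six}. This forces the blocked moves $r'c\to rc$, $c's\to cs$
and $s'r\to sr$ at every site. Deleting the doubled triangles then leaves
$G_0$. So the coefficient on the left of~\eqref{eq:identity} is congruent
to $2^{2j}\Lambda(G_0)$ modulo $2^{2j+1}$, and $\Lambda(G_0)$ is odd.
\end{proof}

\section{Turning an outcome into a partial Latin square}\label{sec:realise}
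Lemma~\ref{lem:outcome} does not say which outcome works, so we treat them
all.

\begin{lemma}\label{lem:realise}
The complement of every outcome is the graph of a partial Latin square.
\end{lemma}

The proof occupies this section. Fix an outcome. Begin with $C_n$ and,
for each site, exchange the column labels $a$ and $a+3$ in all entries
whose row number is divisible by three. Since $3$ divides $K-a-2$, the only
effect on the graph is~\eqref{eq:cols}. Call the new partial Latin square
$P_0$. Every symbol involved is congruent to $\theta$ modulo three, so no
entry with a special column or a special symbol has changed.

Now treat the sites in increasing order of $h$. At each one we must make
the replacements~\eqref{eq:rows}, delete the edges~\eqref{eq:six}, and make
the three chosen moves in reverse, because we are working in the
complement. We do this by changing entries only in rows $0,\ldots,h+1$.

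\subsection{The rows above the site}
Let $Q$ be the current set of entries in rows $0,\ldots,h-2$. The later
rows are still as in $P_0$, and the edges changed at earlier sites avoid
$c,c',s,s'$. So $Q$ covers the same edges at these four vertices as it would
in $C_n$. It joins each of them to all its rows, and it joins
\[
\begin{array}{ll}
 c\text{ to }s_p,\ldots,s_{u-2},\qquad&c'\text{ to }s_{p+1},\ldots,s_{u-1},\\
 s\text{ to }c_{p+2},\ldots,c_u,&s'\text{ to }c_{p+3},\ldots,c_{u+1}.
\end{array}
\]
If the column move is far, exchange $c$ and $c'$ throughout $Q$. This
replaces $cs_p$ by $c's_p$, as required. It also replaces $c's_{u-1}$ by
$cs_{u-1}$, so rows $h-1,h,h+1$ must now cover $c's_{u-1}$ instead of
$cs_{u-1}$.

If the symbol move is far, exchange $s$ and $s'$ throughout $Q$. This
replaces $c_{u+1}s'$ by $c_{u+1}s$, as required. The three rows must now
cover $c_{p+2}s$ instead of $c_{p+2}s'$.

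\subsection{Three rows as a ladder}
It remains to refill $r_h$, $r_{h+1}$ and $r_{h-1}$, which we call
\emph{colours} $0$, $1$ and $2$ respectively. We must properly colour the
column--symbol edges left for these rows, with a prescribed set of colours
at each vertex.

Put $\ell=K-h$ and $t_y=s_{h+y}$. In $P_0$ these edges form a ladder, with
\emph{rails} $c_yt_{y-1}$ $(0\le y\le\ell+1)$ and $c_{y-1}t_y$
$(1\le y\le\ell)$, and a \emph{rung} $c_yt_y$ at each position
$0\le y\le\ell$. The exception is that, for the value $a$ of every site,
the rungs at $a$ and $a+3$ are \emph{crossed}: they are $c_at_{a+3}$ and
$c_{a+3}t_a$.

At the present site, $c,c',s,s'$ are $c_{a+1},c_{a+2},t_{a+1},t_{a+2}$.
Only two \emph{central} edges between them are to be covered. These form a
perfect matching if the symbol move is near, and they are $cs'$ and $c's'$
if it is far. The other edges at these four vertices are
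\[
\begin{array}{ll}
 e_1=ct_a\ \ (c't_a\text{ if the column move is far}),\qquad&e_2=c_as,\\
 e_4=c_{a+3}s'\ \ (c_{a+3}s\text{ if the symbol move is far}),&e_3=c't_{a+3}.
\end{array}
\]
Every vertex needs all three colours, with these exceptions.
\begin{itemize}
\item At the right end, $c_\ell$ needs $\{0,1\}$ and $c_{\ell+1}$ needs
$\{2\}$. At the left end, $t_0$ needs $\{0,2\}$.
\item If the column move is near, $c$ and $c'$ need $\{0,2\}$ and
$\{1,2\}$ in some order. If it is far, $c$ needs $\{2\}$ and $c'$ needs all
three colours.
\item If the row move is near, $s$ and $s'$ need $\{0,2\}$ and $\{1,2\}$ in
some order, and $t_{-1}$ needs $\{1\}$. If it is far, $s$ and $s'$ both
need $\{1,2\}$, and $t_{-1}$ needs $\{0\}$.
\end{itemize}

Imagine extra rails $c_{-1}t_0$ and $c_\ell t_{\ell+1}$ of colours $1$ and
$2$. The \emph{state} at $y$ is the ordered pair of colours of
$c_yt_{y-1}$ and $c_{y-1}t_y$. The state at $\ell+1$ is $(2,2)$. The state
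at $0$ is $(1,1)$ if the row move is near, and $(0,1)$ if it is far.

Call a state $(x,x)$ \emph{level}. Across an ordinary rung, a level state
can pass to either other level state, with the third colour on the rung.
Across two ordinary rungs it can therefore pass to any level state. It
can also cross the four positions of another site, if we give those four
rungs one colour and alternate the other two along the rails. The state
$(0,1)$ is preserved when every rung has colour $2$.

The rungs at $a-2,a-1,a+4,a+5$ are ordinary. Working inwards from the
ends, we can thus obtain any level state at $a+4$. At $a$ we can obtain any
level state if the row move is near, and the state $(0,1)$ if it is far.

\subsection{The four positions at the site}
Let the states at $a$ and $a+4$ be $(o_1,o_2)$ and $(o,o)$. Let
$z_1,z_2$ be the colours of $c_at_{a+3}$ and $c_{a+3}t_a$, and write $e_i$
also for the colour of $e_i$. The conditions at $c_a$, $t_a$, $t_{a+3}$ and
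$c_{a+3}$ say that each of the triples
\begin{equation}\label{eq:triples}
 (o_1,e_2,z_1),\qquad(o_2,e_1,z_2),\qquad(e_3,z_1,o),\qquad(e_4,z_2,o)
\end{equation}
has three different colours. Put $\mathbf e=(e_1,e_2,e_3,e_4)$.

\paragraph{The row move is near.}
If the symbol move is near, give both central edges colour $2$. If it is
far, let $s'$ need $\{x,2\}$. Exactly one of $c,c'$ needs $x$; give its
central edge colour $x$, and give the other colour $2$. In either case
assign the colours still needed at $c,c',s,s'$ to the edges $e_i$. Then
$\{e_1,e_3\}=\{e_2,e_4\}$.

If $e_1=e_2$ and $e_3=e_4$, take $z_1=z_2$ different from both $e_1$ and
$e_3$. Otherwise $e_1=e_4\ne e_2=e_3$, and we take $z_1=e_1$ and $z_2=e_2$.
Both choices allow~\eqref{eq:triples} to be completed with $o_1=o_2$.

\paragraph{The row move is far.}
Now $(o_1,o_2)=(0,1)$, and~\eqref{eq:triples} has these four solutions:
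\[
\begin{array}{c|cccc}
 &\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}\\\hline
 \mathbf e&(0,1,1,1)&(0,2,2,1)&(2,1,0,2)&(2,2,0,1)\\
 (z_1,z_2,o)&(2,2,0)&(1,2,0)&(2,0,1)&(1,0,2)
\end{array}
\]
One of them can always be used.
\begin{itemize}
\item Suppose that the symbol move is far. Give colour $1$ to the central
edge at the column that needs $1$, and colour $2$ to the other. Then
$\{e_1,e_3\}=\{0,2\}$. Taking $e_2=2$ and $e_4=1$ gives (ii) or (iv).
\item Suppose that the symbol move is near and $c$ needs $\{1,2\}$. Give
the central edges at $c$ and $c'$ the colours $1$ and $2$. Then $e_1=2$,
$e_3=0$ and $\{e_2,e_4\}=\{1,2\}$, which is (iii) or (iv).
\item In the remaining cases give both central edges colour $2$. Then
$e_2=e_4=1$, and we may take $e_1=0$ and $e_3=1$, which is (i).
\end{itemize}
The three rows can therefore be refilled at every site. This proves
Lemma~\ref{lem:realise}.

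\section{Proof of Theorem 2}\label{sec:proofsharp}
Take the outcome $G$ of Lemma~\ref{lem:outcome}. By
Lemma~\ref{lem:realise}, its complement is the graph of a partial Latin
square $P$. Since $G$ has $6j$ more edges than $G_0$, the deficit of $P$
is $2j$. The number $N(P)=\Lambda(G)$ is divisible by $2^{2j}$ by
Theorem~\ref{thm:div}, and it is not divisible by $2^{2j+1}$. Hence
\[
 \boxed{\nu(n,2j)=2j\qquad\text{for }n\ge50j.}
\]
The corner set itself gives $\nu(n,0)=0$.

Finally, choose an empty cell of $P$. Then $N(P)$ is the sum of $N(P')$
over the partial Latin squares $P'$ obtained by filling that cell. One of
these terms is not divisible by $2^{2j+1}$, so $\nu(n,2j-1)\le2j$. The
condition $n\ge25(D+1)$ allows $j=\lceil D/2\rceil$, and
Theorem~\ref{thm:div} supplies the stated lower bounds.

\appendix
\section{AI contribution and checking}
An AI system produced the arguments and the text. The proofs use no
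computer calculation and have not been machine checked. The exponents
tabulated in Section~\ref{sec:proofdiv} are derived from the
factorisations in~\cite{MW}.

\section{Sources and their roles}
\paragraph{The parity theorem.}
Bean~\cite{Bean} supplies the statement strengthened here, and the
method of dummy entries used in Lemma~\ref{lem:shift}. His parity theorem
is not used in the proof of Theorem~\ref{thm:div}.

\paragraph{Related ideas.}
Three permutations with product one are a familiar description of Latin
trades~\cite{CDH}, and Cohn and Umans~\cite{CU} studied the equation in
Lemma~\ref{lem:perm} for three Young subgroups. Lemma~\ref{lem:key} is
close in spirit to work on the divisibility of Gram matrices of Specht
modules~\cite{Fayers,KM}. The identity $\Lambda(\partial_\pi F)=0$
expresses the classical invariance of the trace of a product of three
matrices under changes of basis.

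\paragraph{A known special case.}
Modulo four, the number of proper $3$-edge-colourings of a cubic
bipartite graph is twice its number of Hamiltonian cycles. So the case
$k=3$, $m=0$ of Theorem~\ref{thm:graph} is the known theorem that the
latter number is even~\cite{Bosak}.

\end{document}
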